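\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof for the One-Way Communication Complexity of High Dimensional Correlation Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One party holds samples of a $d$-dimensional Gaussian vector, another holds samples of a Gaussian scalar, and they must decide whether their correlation vector is zero or has norm at least $\tau$. The main theorem of Sahasranand and Tyagi states that the one-way communication needed for error probabilities $\delta$ and $\ep$ is of order $(d/\tau^2)\max\{\log 1/\ep,\log 1/\delta\}$. We give a short, self-contained proof. For the upper bound, the first party sends the index of its longest sample. For the lower bound, a single quantile coupling handles both types of error, with no use of hypercontractivity. The statement needs a correction: it can fail when $\delta+\ep$ or $\tau$ approaches $1$. For $\delta+\ep$ bounded away from $1$, our proof covers exactly those parameters for which it is true. We also show that the claimed extension to interactive protocols is false.
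\end{abstract}

\section{Introduction}
Party $\cP_1$ sees independent standard Gaussian vectors $X_1,\ldots,X_n$ in $\mR^d$, and party $\cP_2$ sees standard Gaussian scalars $Y_1,\ldots,Y_n$ with $\E[Y_t\mid X_t]=\rho\cdot X_t$. After one message from $\cP_1$, party $\cP_2$ must tell $\|\rho\|\geq\tau$ from $\rho=0$, erring with probability at most $\delta$ in the first case and $\ep$ in the second. If samples are free, how long must the message be?

Testing against independence with limited communication goes back to Ahlswede and Csisz\'ar~\cite{AC}. The question above was posed by Sahasranand and Tyagi~\cite{ST}. Their main result\footnote{Theorem numbers and comments on proofs refer to the arXiv version of~\cite{ST}, from May 2020.} (Theorem~4 there) gives the answer as
\begin{equation}\label{e:main}
C_d^1(\delta,\ep,\tau)=\Theta\left(\frac d{\tau^2}\max\left\{\log\frac1\ep,\log\frac1\delta\right\}\right)
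\end{equation}
for $\delta<1/2$ and $\delta+\ep^{(1-\tau)/(1+\tau)}\leq1$. Their upper bound analyzes a random codebook by the Berry--Esseen theorem, passes from a one-sided test to a two-sided one, and reaches dimension $d$ through a shared random projection and the Paley--Zygmund inequality. Their lower bound invokes Gaussian hypercontractivity, reverse hypercontractivity and their tensorization, and optimizes over the exponents in each.

We replace both arguments. In our test, $\cP_1$ names its longest sample and $\cP_2$ checks whether its own sample with that index is large. The longest sample already points in a uniformly random direction, so no shared randomness is needed, and the analysis is a union bound over three events. For the lower bound, we put all the correlation on the coordinate about which the message says least. A small displacement makes that coordinate independent of the message, and the noise in $Y$ hides the displacement. This reasoning is symmetric in the two hypotheses, so it controls both errors at once. Apart from elementary probability, we use only the chain rule, data processing and Pinsker's inequality.

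Three points in~\cite{ST} need correction. First, the lower bound there for $d>1$ is derived from one fixed vector, with $\rho(i)^2=\tau^2/d$. No fixed vector can yield the factor $d$, since $\cP_1$ could project onto it and run a scalar test. (The reduction there writes $Y$ as a sum of $d$ terms, but this sum has variance $d$.) Our vector depends on the protocol. Second, \eqref{e:main} does not hold with uniform constants on the whole stated range. It fails in some regimes with $\tau\to1$ or $\delta+\ep\to1$, so we prove it with the qualifications made precise in Section~\ref{s:results}. Third, the lower bound of order $d/\tau^2$ for interactive protocols~\cite[Theorem~5]{ST} is false.

Several of our ingredients are known. Hadar and Shayevitz~\cite{HS} sent the index of the largest scalar sample in order to estimate a correlation; see also~\cite{HLPS}. Testing along a random direction and taking a majority vote are ideas used in~\cite{ST}. Selecting the least informative coordinate is a standard device ($cf.$~\cite{Shamir}). Our coupling lemma is Talagrand's transportation inequality~\cite{Talagrand}, which we prove in full using his coupling. The bound on the divergence between Gaussian-smoothed laws by a coupling cost appears in~\cite[Lemma~3.4.2]{RS}. Transportation arguments for converses originate with Marton~\cite{Marton}, and Gaussian instances include~\cite{PW,BWO}. Our contribution is to combine these ideas into a direct proof of~\eqref{e:main}.

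The closest later work we know is by Rahmani, Yassaee and Aref~\cite{RYA}, on covariance estimation. They prove a conditional strong data processing inequality by a doubling argument and an operator Jensen inequality. It can be used to recover the $\log 1/\ep$ term of the lower bound, but it does not bound the reversed divergence, which gives the $\log 1/\delta$ term. They also observe that the interactive \emph{estimation} bound of~\cite{ST} is incorrect.

Section~\ref{s:setup} fixes the model and Section~\ref{s:results} states the results. The entire proof of the characterization is in Sections~\ref{s:scheme} and~\ref{s:lower}. Section~\ref{s:interactive} treats interaction, and Section~\ref{s:extensions} treats the edges of the parameter range.

{\em Notation.} We write $\log$ and $\ln$ for the binary and natural logarithms. Communication is counted in bits, while divergence $D$ and mutual information $I$ are in nats. The divergence between Bernoulli laws with means $a$ and $b$ is $\kl(a,b)$. The standard Gaussian law on $\mR^n$ is $\gamma_n$, and $\phi$ and $\Phi$ are the density and distribution function of $\gamma_1$. A vector $x$ has coordinates $x(i)$ and Euclidean norm $\|x\|$, and $e_i$ is the $i$-th unit vector. The letter $c$ stands for a positive absolute constant.

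\section{Problem setup}\label{s:setup}
For an unknown $\rho\in\mR^d$ with $\|\rho\|\leq1$, let
\[
Y_t=\rho\cdot X_t+\sqrt{1-\|\rho\|^2}\,Z_t,\qquad 1\leq t\leq n,
\]
where all the $X_t\sim\gamma_d$ and $Z_t\sim\gamma_1$ are independent. Party $\cP_1$ holds $X^n$ and party $\cP_2$ holds $Y^n$. Both know a random variable $V$ independent of the data. Given $\tau\in(0,1]$, the hypotheses are
\[
\cH_0:\|\rho\|\geq\tau,\qquad\qquad \cH_1:\rho=0.
\]
In a one-way test, $\cP_1$ sends $M=f(X^n,V)\in\{0,1\}^\ell$, and $\cP_2$ declares the hypothesis with index $g(Y^n,M,V)\in\{0,1\}$. In an $r$-round test, with $r$ odd, the parties alternate messages of fixed lengths totalling $\ell$ bits. Party $\cP_1$ speaks first and $\cP_2$ decides.

\begin{definition}
For $\delta,\ep\in(0,1)$, let $C_d^r(\delta,\ep,\tau)$ be the smallest $\ell$ such that, for all large $n$, some $r$-round test with $\ell$ bits errs with probability at most $\delta$ for every $\rho$ in $\cH_0$, and at most $\ep$ under $\cH_1$.
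\end{definition}

A coin toss suffices when $\delta+\ep\geq1$, so we assume $\delta+\ep<1$ throughout. We abbreviate
\[
\sigma=\sqrt{1-\tau^2},\qquad
L=\max\left\{\log\frac1\ep,\log\frac1\delta\right\},\qquad
\lambda=\frac1L\max\left\{\log\frac1\ep,\ \sigma^2\log\frac1\delta\right\}.
\]
Note that $L\geq1$ and $\sigma^2\leq\lambda\leq1$.

\section{Main results}\label{s:results}
We state the upper bound, then the lower bound and the resulting characterization, and finally the limits of that characterization. All statements hold for every $d\geq1$ and $\tau\in(0,1]$.

\subsection{Upper bound for $C_d^1(\delta,\ep,\tau)$}
\begin{theorem}\label{t:upper}
We have $C_d^1(\delta,\ep,\tau)\leq c\,dL/\tau^2$, and a deterministic test attains this bound.
\end{theorem}
The test is described in Section~\ref{s:scheme}.

\subsection{Lower bound for $C_d^1(\delta,\ep,\tau)$}
\begin{theorem}\label{t:lower}
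We have
\[
C_d^1(\delta,\ep,\tau)\geq\frac{d}{\tau^2\ln2}\,
\max\left\{\frac12\,\kl(1-\delta,\ep),\ (1-\tau^2)\,\kl(1-\ep,\delta)\right\}.
\]
\end{theorem}
Together, the two bounds give the main theorem.

\begin{theorem}\label{t:main}
Let $\kappa\in(0,1)$ and $\delta+\ep\leq1-\kappa$. Then
\[
\frac{\kappa^3\lambda}{3}\cdot\frac{dL}{\tau^2}\ \leq\ C_d^1(\delta,\ep,\tau)\ \leq\ c\,\frac{dL}{\tau^2}.
\]
In particular, \eqref{e:main} holds whenever $\lambda\geq\kappa$, with constants depending only on $\kappa$. This includes the case $\tau^2\leq1-\kappa$ and, for every $\tau\in(0,1]$, the case $\ep\leq\delta^\kappa$.
\end{theorem}
Both theorems are proved in Section~\ref{s:lower}.

\subsection{Limits of the characterization}
The condition on $\lambda$ is necessary, by the following bound.

\begin{theorem}\label{t:corner}
We have $C_d^1(\delta,\ep,\tau)\leq c\,(d/\tau^2)(1+\lambda L)\log(2/\lambda)$.
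\end{theorem}
Indeed, if $\delta+\ep\leq1-\kappa$, then $\lambda L\geq\log1/\ep\geq\kappa$. The ratio of $C_d^1$ to $dL/\tau^2$ is then at most $(2c/\kappa)\lambda\log(2/\lambda)$. Thus, \emph{\eqref{e:main} holds uniformly on a set of parameters with $\delta+\ep\leq1-\kappa$ if and only if $\lambda$ is bounded away from $0$ on that set}. For instance, $\ep=1/4$ and $\tau=1-4\delta$ meet the hypotheses of~\cite[Theorem~4]{ST} for small $\delta$, yet \eqref{e:main} fails as $\delta\to0$.

Some condition on $\delta+\ep$ is needed too. Take $\tau=1/3$, $\delta\leq1/4$ and $\ep=1-2\delta$, which again meet those hypotheses. With probability $4\delta$ run a test whose errors are both at most $1/4$, and otherwise declare $\cH_0$. This achieves errors $\delta$ and $\ep$ with $O(d)$ bits, however small $\delta$ is. Nevertheless, our coupling gives a bound for $\ep$ near $1$ with no loss of a factor depending on $\kappa$. Write $x_+=\max\{x,0\}$.

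\begin{theorem}\label{t:strong}
We have
\[
C_d^1(\delta,\ep,\tau)\geq\frac d{\tau^2}\left(\sqrt{(1-\tau^2)\log\frac1\delta}-\sqrt{\log\frac1{1-\ep}}\right)_+^2-\log\frac1{1-\ep}.
\]
\end{theorem}

Lastly, the characterization is specific to one-way communication.

\begin{theorem}\label{t:interactive}
We have $C_d^3(\delta,\ep,\tau)\leq c\,\sqrt d\,L/\tau^2$.
\end{theorem}
For $\delta=\ep=1/4$ and large $d$, this contradicts the lower bound $d/(2\tau^2)$ of~\cite[Theorem~5]{ST}. Theorems~\ref{t:corner}--\ref{t:interactive} play no part in the proof of Theorem~\ref{t:main}.

\section{The scheme and its analysis}\label{s:scheme}
We need two elementary estimates. For $N\sim\gamma_1$ and $R\geq0$, we have $\bP(|N|\geq R)\geq2\phi(R+1)\geq e^{-R^2}/4$. Hence, for independent copies $N_t$ of $N$,
\begin{equation}\label{e:max}
\bP\Big(\max_{t\leq2^k}|N_t|<R\Big)\leq e^{-4}<0.02\qquad\text{when }k=\lceil2R^2+4\rceil.
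\end{equation}
Also, if each of $m$ i.i.d.\ votes is wrong with probability at most $p\leq1/2$, then
\begin{equation}\label{e:majority}
\bP(\text{at least half of the votes are wrong})\leq\big(4p(1-p)\big)^{m/2}.
\end{equation}
This is because the event comprises at most $2^m$ patterns, each of probability at most $(p(1-p))^{m/2}$.

Set $R=120\sqrt d/\tau$ and take $k$ as in~\eqref{e:max}. On a block of $2^k$ samples, the parties act as follows.
\begin{enumerate}
\item $\cP_1$ sends the index $J$ that maximizes $\|X_J\|$.
\item $\cP_2$ votes for $\cH_0$ if $|Y_J|>2$, and for $\cH_1$ otherwise.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
The index $J$ depends only on the lengths $\|X_t\|$. These are independent of the directions of the $X_t$ and of $Z^n$. So $\xi=X_J/\|X_J\|$ is uniform on the unit sphere, and $Z_J\sim\gamma_1$. Under $\cH_1$, the vote is wrong with probability $\bP(|Z_J|>2)<0.05$.

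Under $\cH_0$, the variable $\rho\cdot\xi$ has the law of $\|\rho\|X_1(1)/\|X_1\|$. Therefore
\[
\bP\left(|\rho\cdot\xi|\leq\frac{\tau}{30\sqrt d}\right)
\leq\bP\big(|X_1(1)|\leq0.1\big)+\bP\big(\|X_1\|^2\geq9d\big)\leq0.08+\frac19<0.2.
\]
Moreover, $\bP(\|X_J\|<R)<0.02$ by~\eqref{e:max}, and $\bP(|Z_J|>2)<0.05$. Outside these three events,
\[
|Y_J|\geq\|X_J\|\,|\rho\cdot\xi|-|Z_J|>4-2=2.
\]
Thus the vote is wrong with probability below $0.3$ under either hypothesis.

Now take the majority over $m=8\lceil L\rceil$ disjoint blocks. By~\eqref{e:majority}, both errors are at most $0.84^{4L}\leq2^{-L}=\min\{\delta,\ep\}$. The message has $mk\leq c\,dL/\tau^2$ bits.
\end{proof}

\section{Proof of the lower bound for $r=1$}\label{s:lower}
We first show that a random vector close to Gaussian in divergence can be made exactly Gaussian by a small displacement.

\begin{lemma}[Talagrand~\cite{Talagrand}]\label{l:coupling}
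Suppose that the law $\mu$ of $U$ has a bounded density with respect to $\gamma_n$. Then there is a function $G$ of $U$ such that $G\sim\gamma_n$ and
\[
\E\|U-G\|^2\leq2D(\mu\|\gamma_n).
\]
\end{lemma}
\begin{proof}
First let $n=1$. Let $p$ and $F$ be the Lebesgue density and the distribution function of $U$. Put $T=\Phi^{-1}\circ F$ and $G=T(U)$, so that $G\sim\gamma_1$. For each $u$, the events $\{U>u\}$ and $\{G>T(u)\}$ agree up to a null set. Hence, with $\phi(\pm\infty)=0$,
\[
q(u):=\phi(T(u))=\E\big[G\,\ind\{U>u\}\big]=\E\big[G\,(\ind\{U>u\}-\ind\{0>u\})\big].
\]
Since $\E|GU|<\infty$, integrating over $u$ gives $\int q=\E[GU]$. Using $q(U)=\phi(G)$, then $\ln x\geq1-1/x$, and finally $\E G^2=1$, we get
\[
D(\mu\|\gamma_1)=\E\ln\frac{p(U)}{q(U)}+\frac{\E U^2-\E G^2}2
\geq1-\E[GU]+\frac{\E U^2-\E G^2}2=\frac{\E(U-G)^2}2.
\]

For general $n$, define $G(t)$ by applying this construction to the conditional law of $U(t)$ given $U(1),\ldots,U(t-1)$. Then $G(t)$ is standard normal and independent of these coordinates, and so also of $G(1),\ldots,G(t-1)$. Thus $G\sim\gamma_n$. Averaging the scalar bounds and summing over $t$ gives the claim, by the chain rule for divergence.
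\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Fix any $n$ and a one-way test with $\ell$ bits and errors at most $\delta$ and $\ep$. Put $S=(M,V)$. The law of $(X^n,S)$ does not depend on $\rho$. The $d$ vectors $U_i=(X_1(i),\ldots,X_n(i))$ are independent, so
\[
\sum_{i=1}^dI(U_i;S)\leq I(X^n;S)=I(X^n;M\mid V)\leq\ell\ln2.
\]
Choose $i$ such that $U=U_i$ satisfies $I(U;S)\leq(\ell\ln2)/d$. Let $P$ and $Q$ be the laws of $(S,Y^n)$ under $\rho=\tau e_i$ and $\rho=0$, respectively.

Given $S=(m,v)$, the density of $U$ with respect to $\gamma_n$ is at most $1/\bP(M=m\mid V=v)$. Apply Lemma~\ref{l:coupling} conditionally on $S$; its explicit construction is measurable in $S$. We obtain a function $G$ of $(S,U)$ that has law $\gamma_n$, is \emph{independent of $S$}, and satisfies $\E\|U-G\|^2\leq2I(U;S)$. Consequently, with $Z\sim\gamma_n$ independent of $(S,U)$,
\[
(S,\ \tau U+\sigma Z)\sim P\qquad\text{and}\qquad(S,\ \tau G+\sigma Z)\sim Q.
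\]
Suppose that $\tau<1$. Given $(S,U)$, the second entries of these pairs are Gaussian vectors with the same covariance $\sigma^2I_n$. Their divergence, in either order, is $\tau^2\|U-G\|^2/(2\sigma^2)$. Discarding $U$ cannot increase divergence, and so
\begin{equation}\label{e:both}
\sigma^2\max\{D(P\|Q),\,D(Q\|P)\}\leq\frac{\tau^2}2\,\E\|U-G\|^2\leq\tau^2I(U;S).
\end{equation}
For every $\tau\leq1$, data processing also gives
\begin{equation}\label{e:dp}
D(P\|Q)=I(\tau U+\sigma Z;S)\leq I(U;S).
\end{equation}
Adding $\tau^2$ times~\eqref{e:dp} to~\eqref{e:both} yields $D(P\|Q)\leq2\tau^2I(U;S)$. For $\tau=1$ this follows from~\eqref{e:dp} alone, and the second term in the theorem vanishes.

Finally, $P(g=0)\geq1-\delta>\ep\geq Q(g=0)$. Data processing through $g$ gives
\[
D(P\|Q)\geq\kl(1-\delta,\ep),\qquad D(Q\|P)\geq\kl(1-\ep,\delta).
\]
The theorem follows since $I(U;S)\leq(\ell\ln2)/d$.
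\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $a-b\geq\kappa$, then $\kl(a,b)\geq\kappa\ln(1/b)-\ln2$, and $\kl(a,b)\geq2\kappa^2$ by Pinsker's inequality. Hence
\[
\kappa\ln\frac1b\leq\left(1+\frac1{2\kappa^2}\right)\kl(a,b)\leq\frac3{2\kappa^2}\,\kl(a,b).
\]
Use this for both terms in Theorem~\ref{t:lower}. The upper bound is Theorem~\ref{t:upper}.
\end{proof}

\section{An upper bound for interactive communication}\label{s:interactive}
It suffices to exchange the roles of the parties in our scheme.

\begin{proof}[Proof of Theorem~\ref{t:interactive}]
The first round is left unused. Take $R=5d^{1/4}/\tau$ and $k$ as in~\eqref{e:max}. In a block of $2^k$ samples, $\cP_2$ sends the index $J$ maximizing $|Y_J|$, and $\cP_1$ votes for $\cH_0$ if $\|X_J\|^2>d+4\sqrt d$. Under $\cH_1$, the variable $\|X_J\|^2$ has mean $d$ and variance $2d$. By Chebyshev's inequality, the vote is wrong with probability at most $1/8$.

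Under $\cH_0$, rotate coordinates so that $\rho=\|\rho\|e_1$. Then $X_t(1)=\|\rho\|Y_t+\sqrt{1-\|\rho\|^2}\,N_t$, where $N_t,X_t(2),\ldots,X_t(d)$ are standard normals independent of each other and of $Y^n$. Except with probability at most $0.02+0.05+1/8<0.3$, we have
\[
|Y_J|\geq R,\qquad|N_J|\leq2,\qquad\sum_{i\geq2}X_J(i)^2>d-1-4\sqrt d.
\]
In that case $|X_J(1)|\geq3d^{1/4}$, so $\|X_J\|^2>d-1+5\sqrt d\geq d+4\sqrt d$. Run $8\lceil L\rceil$ blocks in parallel, let $\cP_1$ return the majority vote as one bit, and apply~\eqref{e:majority}.
\end{proof}

\section{Extensions and discussion}\label{s:extensions}

\subsection{Correlation close to $1$}
When there is little noise, it pays to name the shortest sample.

\begin{proof}[Proof of Theorem~\ref{t:corner}]
By Theorem~\ref{t:upper}, we may assume that $\lambda$ is below a small absolute constant. Put $s=\sqrt\lambda$ and $k=\lceil d\log(3/s)+\log(1/\lambda)\rceil$. In a block of $2^k$ samples, $\cP_1$ sends the index $J$ minimizing $\|X_J\|$, and $\cP_2$ votes for $\cH_0$ if $|Y_J|\leq1/2$. As before, $\xi=X_J/\|X_J\|$ is uniform and $Z_J\sim\gamma_1$. Under $\cH_1$, the vote is wrong with probability at most $0.4$.

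Under $\cH_0$, we have $|Y_J|\leq\|X_J\|\,|\rho\cdot\xi|+s|Z_J|$, since $\sigma\leq s$. Each $X_t$ lies in $[-s,s]^d$ with probability at least $(s/3)^d$, so $\bP(\|X_J\|>s\sqrt d)\leq e^{-1/\lambda}$. Next, for every integer $j\geq1$,
\[
\E X_1(1)^{2j}=\E\|X_1\|^{2j}\,\E\,\xi(1)^{2j}\geq d^j\,\E\,\xi(1)^{2j}.
\]
Thus the symmetric variable $\sqrt d\,\rho\cdot\xi$ has moment generating function at most that of $Z_J$. By the Chernoff bound, each of the two exceeds $1/(4s)$ in absolute value with probability at most $2e^{-1/(32\lambda)}$. So the vote is wrong with probability at most $5e^{-1/(32\lambda)}$, which is below $\frac14\,2^{-1/(32\lambda)}$ for small $\lambda$.

Take the majority over $m=64\lceil\lambda L\rceil$ blocks. By~\eqref{e:majority}, the error is at most $2^{-L}\leq\delta$ under $\cH_0$, and at most $0.96^{32\lambda L}\leq2^{-\lambda L}\leq\ep$ under $\cH_1$. The message has $mk\leq c\,d(1+\lambda L)\log(2/\lambda)$ bits.
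\end{proof}

\subsection{Error probability $\ep$ close to $1$}
Here we condition on the decision, as in the strong converses of~\cite{Marton,TW}, and apply Lemma~\ref{l:coupling} to both observations.

\begin{proof}[Proof of Theorem~\ref{t:strong}]
Assume $\tau<1$, since otherwise there is nothing to prove. Keep the notation $S$, $U_i$, $Q$ of Section~\ref{s:lower}. Let $(\tilde S,W)$ have law $Q(\cdot\mid g=1)$. Its divergence from $Q$ is
\[
\beta:=\ln\frac1{Q(g=1)}\leq\ln\frac1{1-\ep}.
\]
For $s=(m,v)$, let $p(s)=\bP(M=m\mid V=v)$, and let $\mu_{i,s}$ be the law of $U_i$ given $S=s$. Divergence from a product measure is superadditive, so $\sum_iD(\mu_{i,s}\|\gamma_n)\leq\ln(1/p(s))$. Also $\E[1/p(\tilde S)]\leq e^\beta\,\E[1/p(S)]\leq e^\beta2^\ell$. By Jensen's inequality, some $i$ satisfies
\[
\E\,D(\mu_{i,\tilde S}\|\gamma_n)\leq\alpha:=(\ell\ln2+\beta)/d.
\]

Let $G,Z\sim\gamma_n$ and $\tilde S$ be independent, and put $G'=\tau G+\sigma Z$. Using the couplings of Lemma~\ref{l:coupling} and independent randomness, generate $U$ from $(\tilde S,G)$ and $W$ from $(\tilde S,G')$, so that $U$ has conditional law $\mu_{i,\tilde S}$ and $(\tilde S,W)$ has the law above. The displacements $A=U-G$ and $B=W-G'$ satisfy $\E\|A\|^2\leq2\alpha$ and $\E\|B\|^2\leq2\beta$.

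Under $\rho=\tau e_i$, given $S$ and $U_i=u$, the density of $Y^n$ with respect to $\gamma_n$ is
\[
\sigma^{-n}e^{-\psi(u,w)/(2\sigma^2)},\qquad\psi(u,w)=\tau^2\|u\|^2+\tau^2\|w\|^2-2\tau\,u\cdot w.
\]
The event $\{g=1\}$ has probability $1$ for $(\tilde S,U,W)$, and at most $\delta$ for $(S,U_i,Y^n)$. The divergence of the first triple from the second is therefore at least $\ln1/\delta$. Expanding it by the chain rule,
\[
\ln\frac1\delta\leq\beta+I(U;W\mid\tilde S)+n\ln\sigma+\frac{\E\psi(U,W)}{2\sigma^2}\leq\beta+\frac{\E\psi(U,W)}{2\sigma^2},
\]
since $I(U;W\mid\tilde S)\leq I(G;G')=-n\ln\sigma$. Now
\[
\psi(U,W)=\psi(A,B)+\psi(G,G')-2\tau A\cdot(G'-\tau G)-2\tau B\cdot(G-\tau G').
\]
The last three terms have mean zero, because $\E[G\cdot G']=\tau n$, the vector $G'-\tau G$ is independent of $A$, and $G-\tau G'$ is independent of $B$. By the Cauchy--Schwarz inequality,
\[
\sigma^2\ln\frac1\delta\leq\sigma^2\beta+\tau^2\alpha+\tau^2\beta+2\tau\sqrt{\alpha\beta}=\big(\sqrt\beta+\tau\sqrt\alpha\big)^2.
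\]
Solving for $\alpha$, and then for $\ell$, completes the proof.
\end{proof}

\subsection{Remaining questions}
We have been concerned with the order of $C_d^1$. For $d=1$, the leading constants are the subject of a separate result~\cite[Theorem~3]{ST}, which our corrections do not affect. Theorem~\ref{t:strong} recovers its lower bound as $\delta\to0$, with the sharp constant $(1-\tau^2)/\tau^2$. As $\ep\to0$, Theorem~\ref{t:lower} falls short of the sharp constant $1/\tau^2$ by a factor of $(1-\delta)/2$.

We leave two problems open. When $\lambda\to0$, Theorems~\ref{t:main} and~\ref{t:corner} differ by a factor of order $\log(2/\lambda)$. For interactive protocols, we do not know whether the order $\sqrt d/\tau^2$ in Theorem~\ref{t:interactive} is optimal.

\begin{thebibliography}{99}

\bibitem{AC}
R.~Ahlswede and I.~Csisz\'ar, ``Hypothesis testing with communication constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~4, pp.~533--542, 1986.

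\bibitem{ST}
K.~R. Sahasranand and H.~Tyagi, ``Communication complexity of distributed high dimensional correlation testing,'' arXiv:2005.10571, 2020. Journal version: \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~9, pp.~6082--6095, 2021.

\bibitem{HS}
U.~Hadar and O.~Shayevitz, ``Distributed estimation of Gaussian correlations,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~9, pp.~5323--5338, 2019.

\bibitem{HLPS}
U.~Hadar, J.~Liu, Y.~Polyanskiy, and O.~Shayevitz, ``Communication complexity of estimating correlations,'' in \emph{Proc. 51st ACM Symposium on Theory of Computing}, 2019, pp.~792--803.

\bibitem{Shamir}
O.~Shamir, ``Fundamental limits of online and distributed algorithms for statistical learning and estimation,'' in \emph{Advances in Neural Information Processing Systems}, 2014.

\bibitem{Talagrand}
M.~Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol.~6, no.~3, pp.~587--600, 1996.

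\bibitem{RS}
M.~Raginsky and I.~Sason, \emph{Concentration of Measure Inequalities in Information Theory, Communications and Coding}, 2nd~ed., arXiv:1212.4663.

\bibitem{Marton}
K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~3, pp.~445--446, 1986.

\bibitem{PW}
Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, pp.~3992--4002, 2016.

\bibitem{BWO}
Y.~Bai, X.~Wu, and A.~\"Ozg\"ur, ``Information constrained optimal transport: From Talagrand, to Marton, to Cover,'' arXiv:2008.10249, 2020.

\bibitem{RYA}
M.~R. Rahmani, M.~H. Yassaee, and M.~R. Aref, ``Fundamental limits of distributed covariance matrix estimation via a conditional strong data processing inequality,'' arXiv:2507.16953, 2025.

\bibitem{TW}
H.~Tyagi and S.~Watanabe, ``Strong converse using change of measure arguments,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~2, pp.~689--703, 2020.

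\end{thebibliography}
\end{document}
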